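\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\er}{\mathtt{r}(\Sigma)}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ev}{\mathcal{E}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{A Short Proof of Bootstrap Approximation Rates for\\ Eigenvalues in High-Dimensional PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

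\begin{document}
\maketitle

\begin{abstract}
In principal components analysis (PCA), a theorem of Yao and Lopes states that the bootstrap approximates the joint law of the leading sample eigenvalues with Kolmogorov error $\er/\sqrt n$, up to logarithmic and moment factors. Here $n$ is the sample size and $\er$ is the effective rank of the population covariance matrix. We give a short proof of this theorem under the same assumptions. No matrix concentration inequality is needed: the error in linearizing an eigenvalue is governed by one column of the perturbation, and a scalar moment inequality controls that column for the sample and the resample at once. The proof slightly improves the moment factor, and it extends quickly to transformed and partially standardized eigenvalues.
\end{abstract}

\section{Introduction}

Confidence intervals for the eigenvalues of a covariance matrix are often computed by resampling. When the dimension is fixed and the eigenvalues are distinct, this practice is justified by classical asymptotic theory \citep{BS85,ET91}. In high dimensions, the outcome depends on the spectrum, and the bootstrap may either succeed or fail \citep{EP19}.

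A quantitative, dimension-free guarantee was obtained by \citet{YL23}. Their statement is simple, but its proof passes through two intermediate theorems and thirteen lemmas. It involves repeated block decompositions, operator-norm moment bounds for sums of random matrices, and a second, conditional version of most estimates. The purpose of this note is to show that three short lemmas suffice.

\subsection{Contributions}

Consider i.i.d.\ mean-zero vectors $X_1,\dots,X_n\in\R^p$ with covariance matrix $\Sigma$, and draw $X_1^\star,\dots,X_n^\star$ from them uniformly with replacement. Put
\[
\hat\Sigma=\frac1n\sum_{i=1}^nX_iX_i^\top,\qquad
\hat\Sigma^\star=\frac1n\sum_{i=1}^nX_i^\star (X_i^\star)^\top,\qquad
\er=\frac{\tr(\Sigma)}{\lambda_1(\Sigma)},
\]
where $\lambda_j(A)$ is the $j$th largest eigenvalue of a symmetric matrix $A$. With $\bl_k(A)=(\lambda_1(A),\dots,\lambda_k(A))$, the quantity to be bounded is
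\[
\Delta_n=\sup_{t\in\R^k}\Big|\P\Big(\sqrt n\big(\bl_k(\hat\Sigma)-\bl_k(\Sigma)\big)\preceq t\Big)
-\P\Big(\sqrt n\big(\bl_k(\hat\Sigma^\star)-\bl_k(\hat\Sigma)\big)\preceq t\,\Big|\,X\Big)\Big|.
\]
Here $\preceq$ is the coordinatewise order and $X=(X_1,\dots,X_n)$. Theorem~\ref{thm:main} below contains the main theorem of \citet{YL23}. Two observations make its proof short.

First, the operator norm of $D=\hat\Sigma-\Sigma$ never has to be estimated sharply. In an eigenbasis of $\Sigma$, once $D$ is smaller than half the eigengap, the difference $\lambda_j(\hat\Sigma)-\hat\Sigma_{jj}$ is controlled by the squared length of the $j$th column of $D$. Ignoring logarithmic and moment factors and taking $\lambda_1(\Sigma)=1$, this squared length is at most of order $\er/n$, which gives the desired rate. To check that $D$ is smaller than half the gap, the Frobenius norm is enough: it is at most of order $\er/\sqrt n$, and so it is small whenever the theorem is not vacuous. Both quantities are sums of squared entries, so only moments of scalar averages are needed.

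Second, a resampled point has the same unconditional law as an original point. Hence the entries of $\hat\Sigma^\star-\Sigma$ satisfy the same unconditional moment bounds as those of $\hat\Sigma-\Sigma$, up to a factor of two, and one computation linearizes both statistics.

The same estimates also give the second theorem of \citet{YL23}, on transformations (Theorem~\ref{thm:trans}).

\subsection{Related work}

The closest work is \citet{YL23}, and the outer structure of our argument comes from there. Namely, eigenvalues are replaced by diagonal entries in the population eigenbasis, a multivariate Berry--Esseen bound is applied, and two Gaussian laws are compared by Pinsker's inequality, as in \citet{SZ15}. The difference lies in the replacement step, which is the bulk of their proof. Following \citet{ET91} and \citet{EP19}, they use Wielandt's inequality, which they iterate over blocks and combine with the matrix moment inequality of \citet{LEM23}. We use neither tool. Nazarov's inequality and Talagrand's inequality for Banach-valued sums are also not needed.

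Our lemmas are classical in nature. Lemma~\ref{lem:pert} is a form of the residual bound of \citet{Temple28} and \citet{Kato49}, and sharper weighted bounds of this type are derived from perturbation series in \citet[Theorem 2]{Wahl19}. The first half of Lemma~\ref{lem:mom} is the inequality of \citet{MZ37}. The idea of controlling eigenvalue expansions through Hilbert--Schmidt norms of blocks, under coordinatewise moment conditions, appears in \citet{JW23}, where it leads to central limit theorems. What we add is the observation that a crude, elementary version of these ideas already gives the full bootstrap rate. All three lemmas are proved below.

Other results on the bootstrap in PCA concern spectral projectors \citep{JW22}, or modified bootstrap procedures for eigenvalues at the edge of the bulk spectrum \citep{DL25,DHX26}. We do not know of another proof of the bound considered here.

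\medskip
\noindent\textbf{Notation.}
We write $|v|$ for the Euclidean norm of a vector, $\|A\|_F$ for the Frobenius norm of a matrix, and $\|\xi\|_s=(\E|\xi|^s)^{1/s}$ for the $L_s$ norm of a random variable or vector. The standard basis vectors are $\be_1,\dots,\be_p$, and $\Phi$ is the standard normal distribution function.

\section{Main results}

The setting is that of \citet{YL23}. The integer $k<p$ is fixed, while $p$, $\Sigma$, and the law of the data may vary arbitrarily with $n$. Let $u_1,\dots,u_p$ be orthonormal eigenvectors of $\Sigma$, ordered by decreasing eigenvalue.

\begin{assumption}[Data-generating model]\label{ass}
There are constants $g,\gamma>0$, independent of $n$, for which the following conditions hold for all large $n$.
\begin{enumerate}
\item[(a)] We have $X_i=\Sigma^{1/2}Z_i$, where $\Sigma\neq0$ is positive semidefinite and the $Z_i$ are i.i.d.\ with mean zero and identity covariance matrix.
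\item[(b)] For each $j\le k$, we have $\lambda_j(\Sigma)-\lambda_{j+1}(\Sigma)\ge g\,\lambda_1(\Sigma)$.
\item[(c)] The covariance matrix $\Gamma$ of $(\langle u_1,Z_1\rangle^2,\dots,\langle u_k,Z_1\rangle^2)$ satisfies $\lambda_k(\Gamma)\ge\gamma$.
\end{enumerate}
\end{assumption}

\noindent Tails are measured by $\beta_s=\max_{j\le p}\|\langle u_j,Z_1\rangle^2\|_s$ for $s\ge1$.

\medskip
\noindent\textbf{Bootstrap approximation.} Our main result is the following.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and put $q=5\log(kn)$. For some constant $c>0$ independent of $n$, with probability at least $1-c/n$,
\[
\Delta_n\ \le\ \frac{c\,\log(n)\,\beta_q^2\,\er}{\sqrt n}.
\]
\end{theorem}

\noindent\textbf{Remarks.} The proof is in Section~\ref{sec:main}. Theorem 1 of \citet{YL23} is the same statement with $\beta_{3q}^3$ in place of $\beta_q^2$. It follows from Theorem~\ref{thm:main}, because $1=\beta_1\le\beta_q\le\beta_{3q}$.

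\medskip
\noindent\textbf{Transformations.} Fix $a\in(0,1]$ and $\tau\in[0,1]$, and let $h(x)=x^a$. For $j\le k$, put $\varsigma_j^2=\var(h(\lambda_j(\hat\Sigma)))$ and $\hat\varsigma_j^{\,2}=\var(h(\lambda_j(\hat\Sigma^\star))\,|\,X)$, and define $H,H^\star\in\R^k$ by
\[
H_j=\frac{h(\lambda_j(\hat\Sigma))-h(\lambda_j(\Sigma))}{\varsigma_j^\tau},\qquad
H_j^\star=\frac{h(\lambda_j(\hat\Sigma^\star))-h(\lambda_j(\hat\Sigma))}{\hat\varsigma_j^{\,\tau}}.
\]
If a denominator vanishes, inequalities involving these ratios are read after clearing denominators.

\begin{theorem}\label{thm:trans}
Let Assumption~\ref{ass} hold, and put $q=5\log(kn)$. For some constant $c>0$ independent of $n$, with probability at least $1-c/n$,
\[
\sup_{t\in\R^k}\big|\P(H\preceq t)-\P(H^\star\preceq t\,|\,X)\big|\ \le\ \frac{c\,\log(n)\,\beta_q^2\,\er}{\sqrt n}.
\]
\end{theorem}

\noindent\textbf{Remarks.} The proof is in Section~\ref{sec:trans}. The result implies Theorem 2 of \citet{YL23}, where the moment factor is $\beta_{3q}^5$. It plays no part in the proof of Theorem~\ref{thm:main}.

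\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\noindent\textbf{Organization.} Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its three lemmas. Section~\ref{sec:trans} proves Theorem~\ref{thm:trans}. The four standard facts that we cite are stated in Section~\ref{sec:back}.

\medskip
\noindent\textbf{Conventions.} The letter $c$ stands for positive constants that may change from line to line. They depend only on $k,g,\gamma$, and in Section~\ref{sec:trans} also on $a$. Put
\[
\beta=\beta_q\ge1,\qquad r=\er\ge1,\qquad \delta=\frac{q\beta^2r}{\sqrt n}.
\]
Both theorems are trivial for bounded $n$, and also when $\delta$ is bounded away from zero, since the constant in their statements can be enlarged. So we assume that $n\ge3$, that conditions (a)--(c) hold, and that $\delta$ is below a sufficiently small constant. Then $5\le q\le c\log n$, and the goal is an error bound of $c\delta$. Markov's inequality will mostly be used in the form
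\begin{equation}\label{eq:markov}
\|\xi\|_{q/2}\le b\quad\Longrightarrow\quad\P(|\xi|>e^2b)\le e^{-q}\le n^{-5}.
\end{equation}

Rotating and rescaling the data does not affect the distances to be bounded. Thus we may take $\Sigma=\operatorname{diag}(\lambda_1,\dots,\lambda_p)$ with $\lambda_1=1$, and $X_{ij}=\sqrt{\lambda_j}\,\langle u_j,Z_i\rangle$. In these coordinates $\sum_j\lambda_j=r$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:prod}
\|X_{1j}X_{1l}\|_q\le\beta\sqrt{\lambda_j\lambda_l}\qquad\text{for all }j,l\le p.
\end{equation}
By (b), for $j\le k$ we have $\lambda_j\ge g$, and $|\lambda_l-\lambda_j|\ge g$ for all $l\ne j$.

\medskip
\noindent\textbf{Notation.} Let $Y_i=(X_{ij}^2-\lambda_j)_{j\le k}$, let $\bar Y$ be their average, and define $Y_i^\star$ from $X_i^\star$ in the same way. Note that $\E Y_1=0$ and $\|Y_{1j}\|_q\le2\beta$. The matrix $C=\cov(Y_1)$ has entries $\lambda_j\lambda_l\Gamma_{jl}$, so $\lambda_k(C)\ge\sigma^2:=g^2\gamma$. Let $F$ be the distribution function of $N(0,C)$, and for a random vector $T\in\R^k$ put
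\[
\K(T)=\sup_{t\in\R^k}|\P(T\preceq t)-F(t)|,\qquad
\K^\star(T)=\sup_{t\in\R^k}|\P(T\preceq t\,|\,X)-F(t)|.
\]

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We compare the vectors $T=\sqrt n(\bl_k(\hat\Sigma)-\bl_k(\Sigma))$ and $T^\star=\sqrt n(\bl_k(\hat\Sigma^\star)-\bl_k(\hat\Sigma))$ with
\[
S=\frac1{\sqrt n}\sum_{i=1}^nY_i=\sqrt n\,(\hat\Sigma_{jj}-\lambda_j)_{j\le k},\qquad
S^\star=\frac1{\sqrt n}\sum_{i=1}^n(Y_i^\star-\bar Y)=\sqrt n\,(\hat\Sigma^\star_{jj}-\hat\Sigma_{jj})_{j\le k}.
\]

\noindent\emph{Step 1: Linearization.} Let $A$ be either $\hat\Sigma$ or $\hat\Sigma^\star$, and let $D=A-\Sigma$. In both cases, Lemma~\ref{lem:mom} and \eqref{eq:prod} give
\begin{equation}\label{eq:entry}
\|D_{jl}\|_q\le4\beta\sqrt{q\lambda_j\lambda_l/n}.
\end{equation}
Summing the squared entries over one column, and then over all columns, the triangle inequality in $L_{q/2}$ yields
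\begin{equation}\label{eq:two}
\big\|\,|D\be_j|^2\big\|_{q/2}\le\frac{16\lambda_j\delta}{\sqrt n},\qquad
\big\|\,\|D\|_F^2\big\|_{q/2}\le\frac{16r\delta}{\sqrt n}\le16\delta^2 .
\end{equation}
Let $\Ev$ be the event that, for both choices of $A$,
\[
\max_{j\le k}|D\be_j|^2\le\frac{16e^2\delta}{\sqrt n}\qquad\text{and}\qquad\|D\|_F\le\frac g2 .
\]
Since $\delta$ is small, \eqref{eq:markov} and \eqref{eq:two} give $\P(\Ev^c)\le cn^{-5}$. On $\Ev$, Lemma~\ref{lem:pert} shows that $\sqrt n\,|\lambda_j(A)-A_{jj}|\le c\delta$ for $j\le k$ and both choices of $A$. Therefore
\begin{equation}\label{eq:lin}
|T-S|+|T^\star-S^\star|\le c\delta\qquad\text{on }\Ev.
\end{equation}

\noindent\emph{Step 2: Conditioning on the data.} Define
\[
\hat C=\cov(Y_1^\star\,|\,X)=\frac1n\sum_{i=1}^nY_iY_i^\top-\bar Y\bar Y^\top,\qquad
\hat m=\E\big[|Y_1^\star|^4\,\big|\,X\big]^{1/2}=\Big(\frac1n\sum_{i=1}^n|Y_i|^4\Big)^{1/2}.
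\]
Apply Lemma~\ref{lem:mom} with $s=q/2$ to the products $Y_{ij}Y_{il}$, and apply \eqref{eq:entry} to $\bar Y_j=\hat\Sigma_{jj}-\lambda_j$. This gives
\[
\|\hat C_{jl}-C_{jl}\|_{q/2}\le8\beta^2\sqrt{q/n}+16\beta^2q/n\le24\delta .
\]
The triangle inequality in $L_{q/4}$ gives $\|\hat m\|_{q/2}\le\|Y_1\|_q^2\le c\beta^2$. Also, $\P(\Ev^c\,|\,X)$ has mean at most $cn^{-5}$. So, by \eqref{eq:markov} and Markov's inequality, with probability at least $1-c/n$ the data satisfy
\begin{equation}\label{eq:good}
\|\hat C-C\|_F\le c\delta,\qquad\hat m\le c\beta^2,\qquad\P(\Ev^c\,|\,X)\le1/n.
\end{equation}

\noindent\emph{Step 3: Gaussian approximation.} We use Lemma~\ref{lem:clt} twice, with $\epsilon$ equal to the bound in \eqref{eq:lin}. Taking $V_i=Y_i$, for which $C'=C$ and $m\le c\beta^2$, gives $\K(T)\le c\delta$. Taking $V_i=Y_i^\star$ conditionally on $X$, for which $C'=\hat C$ and $m=\hat m$, gives $\K^\star(T^\star)\le c\delta$ whenever \eqref{eq:good} holds. Since $\Delta_n\le\K(T)+\K^\star(T^\star)$, the theorem follows. \qed

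\subsection{Lemmas for Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:pert}
Let $A=\Sigma+D$ be symmetric, with $\|D\|_F\le g/2$. Then, for each $j\le k$,
\[
|\lambda_j(A)-A_{jj}|\le\frac4g\,|D\be_j|^2 .
\]
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_p$ be orthonormal eigenvectors of $A$ with eigenvalues $\mu_l=\lambda_l(A)$. The weights $w_l=\langle v_l,\be_j\rangle^2$ sum to one. For $l\ne j$, Weyl's inequality (Lemma~\ref{bg:weyl}) gives $|\mu_l-\lambda_j|\ge g/2\ge|\mu_j-\lambda_j|$, and hence
\[
|\mu_l-\mu_j|\le2|\mu_l-\lambda_j|\le\frac4g(\mu_l-\lambda_j)^2 .
\]
Since $(A-\lambda_jI)\be_j=D\be_j$, we conclude that
\[
|A_{jj}-\mu_j|=\Big|\sum_{l\ne j}w_l(\mu_l-\mu_j)\Big|\le\frac4g\sum_{l=1}^pw_l(\mu_l-\lambda_j)^2=\frac4g\,|D\be_j|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mom}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ real random variables with average $\bar\xi$, and let $\bar\xi^\star$ be the average of $n$ uniform draws with replacement from them. For $s\ge2$, each of the unconditional norms $\|\bar\xi-\E\xi_1\|_s$ and $\|\bar\xi^\star-\bar\xi\|_s$ is at most $2\sqrt{s/n}\,\|\xi_1\|_s$.
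\end{lemma}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs, independent of the $\xi_i$. Symmetrization, Khintchine's inequality (Lemma~\ref{bg:khin}), and the triangle inequality in $L_{s/2}$ give
\[
n\|\bar\xi-\E\xi_1\|_s\le2\Big\|\sum_i\varepsilon_i\xi_i\Big\|_s\le2\sqrt s\,\Big\|\sum_i\xi_i^2\Big\|_{s/2}^{1/2}\le2\sqrt{sn}\,\|\xi_1\|_s .
\]
Applied to the empirical distribution, this bound reads
\[
\E\big[|\bar\xi^\star-\bar\xi|^s\,\big|\,\xi_1,\dots,\xi_n\big]\le\big(2\sqrt{s/n}\big)^s\,\frac1n\sum_i|\xi_i|^s .
\]
Taking expectations proves the second claim.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $V_1,\dots,V_n\in\R^k$ be i.i.d., with $m=\|V_1\|_4^2<\infty$ and with covariance matrix $C'$ satisfying $\|C'-C\|_F\le\sigma^2/2$. Put $S=n^{-1/2}\sum_i(V_i-\E V_i)$. For any random vector $T\in\R^k$ on the same probability space and any $\epsilon>0$,
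\[
\K(T)\le c\Big(\frac m{\sqrt n}+\|C'-C\|_F+\epsilon\Big)+\P(|T-S|>\epsilon).
\]
\end{lemma}

\begin{proof}
Since $\lambda_k(C')\ge\sigma^2/2$, the vector $U=(C')^{-1/2}(V_1-\E V_1)$ satisfies
\[
\E|U|^3\le\|U\|_2\|U\|_4^2\le8\sqrt k\,m/\sigma^2 .
\]
By the Berry--Esseen theorem (Lemma~\ref{bg:be}), the Kolmogorov distance between the law of $S$ and $N(0,C')$ is at most $cm/\sqrt n$.

The eigenvalues $\theta_1,\dots,\theta_k$ of $C^{-1/2}C'C^{-1/2}$ satisfy $\sum_l(\theta_l-1)^2\le\|C'-C\|_F^2/\sigma^4\le1/4$. In particular $\theta_l\ge1/2$, so that $\theta_l-1-\log\theta_l\le(\theta_l-1)^2$. Pinsker's inequality (Lemma~\ref{bg:pinsker}) then gives $\K(S)\le c(m/\sqrt n+\|C'-C\|_F)$.

Finally, writing $\mathbf 1=(1,\dots,1)$, we have
\[
\P(S\preceq t-\epsilon\mathbf 1)-\P(|T-S|>\epsilon)\le\P(T\preceq t)\le\P(S\preceq t+\epsilon\mathbf 1)+\P(|T-S|>\epsilon).
\]
A union bound over the coordinates shows that
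\begin{equation}\label{eq:F}
|F(t')-F(t)|\le\sum_{j=1}^k\Big|\Phi\big(t_j'/C_{jj}^{1/2}\big)-\Phi\big(t_j/C_{jj}^{1/2}\big)\Big|\qquad\text{for all }t,t'\in\R^k.
\end{equation}
Hence $|F(t\pm\epsilon\mathbf 1)-F(t)|\le k\epsilon/\sigma$, and so $\K(T)\le\K(S)+k\epsilon/\sigma+\P(|T-S|>\epsilon)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:trans}}\label{sec:trans}

We keep $S,S^\star,A,D,\Ev$, and $\hat C$ from Section~\ref{sec:main}. For $j\le k$, let $f_j(x)=(h(x)-h(\lambda_j))/h'(\lambda_j)$, and put
\[
\tilde T_j=\sqrt n\,f_j(\lambda_j(\hat\Sigma)),\qquad
\tilde T_j^\star=\sqrt n\,\big(f_j(\lambda_j(\hat\Sigma^\star))-f_j(\lambda_j(\hat\Sigma))\big),\qquad
R=|\tilde T-S|+|\tilde T^\star-S^\star|.
\]

\noindent\emph{Step 1: Linearization.} On $\Ev$, Weyl's inequality gives $\lambda_j(A)\in[g/2,3/2]$, and Lemma~\ref{lem:pert} gives
\[
|\lambda_j(A)-\lambda_j|\le|D_{jj}|+\frac4g|D\be_j|^2\le3|D\be_j|.
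\]
Since $f_j(\lambda_j)=0$ and $f_j'(\lambda_j)=1$, Taylor's theorem and Lemma~\ref{lem:pert} imply $|f_j(\lambda_j(A))-D_{jj}|\le c|D\be_j|^2$. Thus $R\le c\delta$ on $\Ev$. This is the analogue of \eqref{eq:lin}, and so Step 3 of Section~\ref{sec:main} shows that $\K(\tilde T)+\K^\star(\tilde T^\star)\le c\delta$ whenever \eqref{eq:good} holds.

\medskip
\noindent\emph{Step 2: Standard deviations.} The inequality $|y^a-1|\le|y-1|$ for $y\ge0$ gives $|f_j(x)|\le|x-\lambda_j|/a$ for $x\ge0$. By Weyl's inequality, it follows that $R\le c\sqrt n\,(\|\hat\Sigma-\Sigma\|_F+\|\hat\Sigma^\star-\Sigma\|_F)$. Then \eqref{eq:two} gives $\|R\|_5\le c\sqrt n\,\delta$, and H\"older's inequality gives
\[
\E[R^21_{\Ev^c}]\le\|R\|_5^2\,\P(\Ev^c)^{3/5}\le c\delta^2/n^2 .
\]
Together with Step 1, this shows that $\E R^2\le c\delta^2$. By Markov's inequality, it also shows that $\E[R^2\,|\,X]\le c\delta^2$ with probability at least $1-c/n$. From now on, suppose that the latter bound and \eqref{eq:good} hold.

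The standard deviation of $\tilde T_j$ is $s_j=\sqrt n\,\varsigma_j/h'(\lambda_j)$, and the conditional standard deviation of $\tilde T_j^\star$ is $\hat s_j=\sqrt n\,\hat\varsigma_j/h'(\lambda_j)$. Those of $S_j$ and $S_j^\star$ are $C_{jj}^{1/2}$ and $\hat C_{jj}^{1/2}$. The triangle inequality for standard deviations therefore gives
\[
|s_j-C_{jj}^{1/2}|\le c\delta,\qquad|\hat s_j-\hat C_{jj}^{1/2}|\le c\delta .
\]
Since $C_{jj}\ge\sigma^2$ and $|\hat C_{jj}-C_{jj}|\le c\delta$, both $s_j$ and $\hat s_j$ are positive, and $\rho_j=(\hat\varsigma_j/\varsigma_j)^\tau$ satisfies
\[
|\rho_j-1|\le|\hat s_j/s_j-1|\le c\delta\le1/2 .
\]

\noindent\emph{Step 3: Rescaling.} Multiply the $j$th coordinates of both $H$ and $H^\star$ by the non-random number $\sqrt n\,\varsigma_j^\tau/h'(\lambda_j)$. This preserves their Kolmogorov distance, and turns them into $\tilde T$ and $(\tilde T_j^\star/\rho_j)_{j\le k}$. As the $\rho_j$ are functions of $X$, the bound \eqref{eq:F} with $t_j'=\rho_jt_j$ shows that this distance is at most
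\[
\K(\tilde T)+\K^\star(\tilde T^\star)+\sum_{j=1}^k\sup_{x\in\R}|\Phi(\rho_jx)-\Phi(x)|.
\]
For $\rho\ge1/2$ and all $x$, we have $|\partial_\rho\Phi(\rho x)|\le1$. Hence the sum is at most $\sum_j|\rho_j-1|\le c\delta$, which completes the proof. \qed

\section{Background Results}\label{sec:back}

\begin{lemma}[Weyl's inequality; \citealp{Bhatia97}, Corollary III.2.6]\label{bg:weyl}
For real symmetric matrices $A$ and $B$ of the same size, $\max_l|\lambda_l(A)-\lambda_l(B)|\le\|A-B\|_{\mathrm{op}}\le\|A-B\|_F$.
\end{lemma}

\begin{lemma}[Khintchine's inequality; see \citealp{Haagerup81}]\label{bg:khin}
For independent uniform signs $\varepsilon_i$, real numbers $x_i$, and $s\ge2$, we have $\|\sum_{i=1}^n\varepsilon_ix_i\|_s\le\sqrt s\,(\sum_{i=1}^nx_i^2)^{1/2}$.
\end{lemma}

\begin{lemma}[Berry--Esseen theorem; \citealp{Bentkus03}, Theorem 1.1]\label{bg:be}
Let $U_1,\dots,U_n\in\R^k$ be i.i.d.\ with mean zero and covariance matrix $I_k$, and let $G\sim N(0,I_k)$. There is an absolute constant $c_0$ such that every convex Borel set $B\subset\R^k$ satisfies
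\[
\Big|\P\Big(\frac1{\sqrt n}\sum_{i=1}^nU_i\in B\Big)-\P(G\in B)\Big|\le\frac{c_0\,k^{1/4}\,\E|U_1|^3}{\sqrt n}.
\]
\end{lemma}

\begin{lemma}[Pinsker's inequality; \citealp{Tsybakov09}, Lemma 2.5]\label{bg:pinsker}
Any two probability measures satisfy $\sup_B|P(B)-Q(B)|\le(\mathrm{KL}(P\|Q)/2)^{1/2}$. If $P=N(0,C')$ and $Q=N(0,C)$ are non-degenerate, then $\mathrm{KL}(P\|Q)=\frac12\sum_l(\theta_l-1-\log\theta_l)$, where the $\theta_l$ are the eigenvalues of $C^{-1/2}C'C^{-1/2}$.
\end{lemma}

\end{document}
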